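\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\bf P}}
\newcommand{\KK}{{\bf K}}
\newcommand{\RR}{{\bf R}}
\newcommand{\xx}{{\bf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\hspace*{5ex}}
\newenvironment{code}{\begin{list}{\hspace*{0em}}{}}{\end{list}}

\begin{document}

\begin{center}
{\Large \bf A Short Proof of the Crank--Fill Theorem\\[.5ex]
on Interruptible Exact Sampling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

Crank and Fill showed that interruptible exact sampling from the stationary
distribution of an unknown, passively observed $N$-state Markov chain requires~$N$
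independent trajectories.  We prove this by comparing the likelihoods of two slowly
moving chains, with no use of spanning trees or of polynomial factorization.  We also
shorten the proof of their companion theorem on chains with different transition
matrices, and we settle a question they left open by showing that two trajectories
suffice for reversible chains.
\bigskip

\begin{small}
\par\noindent
\emph{AMS} 2020 \emph{subject classifications.}  Primary 60J10; secondary 60G40, 65C05.
\medskip
\par\noindent
\end{small}

\section{Introduction and summary}
\label{S:intro}

Suppose that we may watch some independent copies of an irreducible Markov chain
on~$N$ states, but can neither see the transition matrix nor choose where the copies
start.  At a time~$\tau$ of our choosing we stop and announce a state~$S$, which is
to have exactly the stationary distribution~$\pi$.  The procedure is
\emph{interruptible} if, for every deadline, $S$ still has distribution~$\pi$
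given that the deadline is met.  (Formal definitions are in Section~\ref{S:prel}.)

The purpose of this paper is to give a simple proof of the following theorem of Crank
and Fill~\cite{CF}:
\begin{center}
\emph{Every interruptible exact sampler for $N$-state chains needs at least $N$
trajectories.}
\end{center}
The idea is to multiply the probabilities of leaving state~$1$ by a small
number~$\theta$ and to divide those of entering it by~$\theta$.  Along any one
trajectory these factors cancel, except perhaps for the last.  If the chain is slow
enough that holding probabilities can be neglected, then the output probabilities of a
sampler watching~$m$ trajectories can therefore shrink by a factor of order~$\theta^m$
at most.  But a stationary probability can shrink by a factor of order~$\theta^N$.

Our results, in order of appearance, are these.
\begin{enumerate}

\item[(i)] (positive:)\ \ For reversible chains there is a terminating interruptible
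exact sampler that uses two trajectories, whatever the value of~$N$.  This answers the
question in \cite[Remark~6.2(c)]{CF}.  (See Theorem~\ref{T:algo}.)

\item[(ii)] (negative:)\ \ For general irreducible aperiodic chains, fewer than~$N$
trajectories do not suffice.  This is \cite[Theorem~5.1]{CF}, and its new proof is our
main contribution.  The proof uses only the definitions, and it also rules out
samplers that are correct merely to within a constant factor.  (See
Theorem~\ref{T:neg1} and Remark~\ref{R:neg1}.)

\item[(iii)] (negative:)\ \ If the trajectories share a stationary distribution but
not necessarily a transition matrix, then no finite number of them suffices, even for
reversible chains.  This is \cite[Theorem~6.1 and Remark~6.2(a)]{CF}.  (See
Theorem~\ref{T:neg2}.)

\end{enumerate}
Sections \ref{S:algo}, \ref{S:neg1}, and~\ref{S:neg2} can be read in any order.

\section{Background}
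\label{S:back}

That an unknown chain can be sampled exactly, once the number of states is known, was
discovered in 1992 by Asmussen, Glynn, and Thorisson~\cite{AGT}.  In 1995, Lov\'asz and
Winkler~\cite{LW} found a simple stopping rule for the purpose.  In 1998, Propp and
Wilson~\cite{PW} studied the problem in both the active and the passive settings, and
Fill~\cite{Fill} drew attention to the bias that arises when long runs of a
non-interruptible sampler are abandoned.

In 2002, Crank and Fill~\cite{CF} showed that in the passive setting~$N$ trajectories
are necessary and sufficient for interruptible exact sampling.  Their proof of
necessity uses the Markov chain tree theorem to turn a sampler into a polynomial
identity.  They show by a double induction that the spanning-tree polynomial is
irreducible, apply unique factorization and a weighted form of Cayley's formula, and
then eliminate variables one at a time.  We know of no other proof in the literature,
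and of no earlier answer to their question about reversible chains.

We keep one observation from~\cite{CF}: a trajectory started at state~$1$ leaves that
state either as often as it enters it or once more.  The other ingredients of our
proof are familiar from elsewhere.  Comparing two hypotheses through their likelihood
ratio is the two-point method of Le~Cam~\cite{LeCam}, and the cancellation along paths
is the one that occurs in Doob's $h$-transform.  Our test chain is a success-runs
chain, whose sensitivity to the probability of falling back is the basis of kinetic
proofreading~\cite{Hopfield,McK}.  See Owen and Horowitz~\cite{OH} for general bounds
on such sensitivity in terms of the number of states.

\section{Preliminaries}
\label{S:prel}

We use the model of \cite[Section~3.2]{CF}.  Fix $N \geq 2$ and $m \geq 1$, and write
$[N] := \{1, \ldots, N\}$.  An \emph{input} consists of an irreducible transition
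matrix $\PP = (p_{ij})$ on~$[N]$, with stationary distribution~$\pi$, and an initial
distribution on~$[N]^m$.  Given their initial states, the trajectories
$X_1, \ldots, X_m$ are independent Markov chains with transition matrix~$\PP$.  A
\emph{history} of length~$k$ is an array
$\xx = (x_l(s): 1 \leq l \leq m,\ 0 \leq s \leq k)$ of states, and $L(\xx)$ denotes
the probability that the trajectories agree with~$\xx$ through time~$k$.

An \emph{algorithm} may use external randomness.  It is described by the conditional
probabilities $\phi_{k,i}(\xx)$ that it has stopped by time~$k$ with output~$i$, given
the history~$\xx$ of length~$k$.  These numbers are nonnegative, have sum
over~$i$ at most~$1$, do not decrease when the history is extended, and do not depend on
the input.  Thus the stopping time~$\tau$ and the output~$S$ satisfy
\begin{equation}
\label{law}
P(\tau \leq k,\ S = i) = \sum_{\xx} \phi_{k,i}(\xx) L(\xx),
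\end{equation}
where the sum is over the finitely many histories of length~$k$.  Summing over~$i$
gives $P(\tau \leq k)$.

The algorithm is \emph{interruptible and exact} for a class of chains if, for each
chain in the class and each initial distribution,
\begin{enumerate}
\item[(A)] $P(\tau \leq k) > 0$ for some~$k$;
\item[(B)] $P(\tau \leq k,\ S = i) = \pi_i\,P(\tau \leq k)$ for all~$k$ and~$i$.
\end{enumerate}
These are conditions (iii) and (iv$'$) of~\cite{CF}.  The algorithm is
\emph{terminating} if $P(\tau < \infty) = 1$ for each such input.  Our negative
results do not assume termination.

\section{A terminating algorithm for reversible chains}
\label{S:algo}

In this section $m = 2$.  As in \cite{LW} and~\cite{CF}, we pass to the averaged matrix
$\KK = (K_{ij}) := N^{-1} \sum_{s = 1}^N \PP^s$.  It has positive entries and
stationary distribution~$\pi$, and it is reversible if~$\PP$ is.  Reading a trajectory
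after independent gaps, each uniform on~$[N]$, produces a chain with transition
matrix~$\KK$.

Define words of length~$2N$ by
$$
u^1 := (1, 2, 1, 3, \ldots, 1, N, 1, 1), \qquad v^i := (1, \ldots, 1, i), \quad i \in [N].
$$
For $i \geq 2$, obtain~$u^i$ from~$u^1$ by exchanging the letter~$i$ with the last
letter.  When $N = 3$, for example, $u^1$, $u^2$, $u^3$ are $121311$, $111312$,
$121113$.

\begin{algorithm}[Two-trajectory sampling]
\label{A:algo}
{\rm Each pass through the outer loop is called a \emph{round}, and $\tau$ is the final
value of~$t$.
\begin{code}
\item \s $t \leftarrow 0$
\item \s {\tt repeat}
\item \s\s {\tt for} $l \leftarrow 1$ {\tt to} $2$
\item \s\s\s draw fresh independent $U_1, \ldots, U_{2N}$, uniform on $[N]$
\item \s\s\s $Y_l \leftarrow (X_l(t + U_1 + \cdots + U_r): 1 \leq r \leq 2N)$
\item \s\s $t \leftarrow t + 2N^2$
\item \s {\tt until} $(Y_1, Y_2) = (u^i, v^i)$ for some (necessarily unique) $i$
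\item \s {\tt return} $i$
\end{code}
}
\end{algorithm}

\begin{theorem}
\label{T:algo}
For irreducible reversible chains on~$[N]$, Algorithm~\ref{A:algo} is terminating,
interruptible, and exact.
\end{theorem}

\begin{proof}
For a word~$y$, let $W(y) := \prod_r K_{y_r, y_{r + 1}}$.  Passing from $(u^1, v^1)$ to
$(u^i, v^i)$, $i \geq 2$, replaces one segment $(1, i, 1)$ by $(1, 1, 1)$ and changes
the last step of both words from $(1, 1)$ to $(1, i)$.  So, by reversibility,
$$
\frac{W(u^i) W(v^i)}{W(u^1) W(v^1)}
= \frac{K_{11}^2}{K_{1i} K_{i1}} \cdot \frac{K_{1i}^2}{K_{11}^2}
= \frac{K_{1i}}{K_{i1}} = \frac{\pi_i}{\pi_1}.
$$
Thus $W(u^i) W(v^i) = c\,\pi_i$ for all $i \in [N]$, with $c > 0$.

Condition on everything that precedes a given round, and let~$a$ and~$b$ be the states
of the two trajectories when it begins.  The round returns~$i$ with conditional
probability $c\,K_{a1} K_{b1} \pi_i$.  Averaging, we see that $P(\tau = t,\ S = i)$ is
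$\pi_i$ times a number not depending on~$i$, which gives~(B).  Each round ends the run
with conditional probability at least $c \min_a K_{a1}^2 > 0$, so $\tau < \infty$
almost surely.
\end{proof}

\begin{remark}
\label{R:N}
The construction of \cite[Section~4]{CF}, which shows that~$N$ trajectories suffice
without reversibility, can be put in the same form.  The Markov chain tree theorem
(see~\cite{LW}) says that~$\pi_r$ is proportional to
$\sum_T \prod_{j \neq r} K_{j, T(j)}$, where~$T$ ranges over the spanning trees
on~$[N]$ directed toward~$r$ and $T(j)$ is the parent of~$j$.  In each round of
length~$3N$, read three letters from each of~$N$ trajectories.  Return~$r$ if, for some
such~$T$, trajectory~$r$ reads $(1, 1, r)$ and each trajectory $j \neq r$ reads
$(1, j, T(j))$.  The third letters determine~$r$ and~$T$, and the product of the~$N$
weights~$W$ is $K_{11} \prod_j K_{1j} \prod_{j \neq r} K_{j, T(j)}$.  The sum of this
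over~$T$ is proportional to~$\pi_r$, and the proof ends as above.
\end{remark}

\section{Impossibility of interruptible exact sampling (I)}
\label{S:neg1}

We come now to the main theorem.

\begin{theorem}[Crank and Fill]
\label{T:neg1}
If an algorithm using~$m$ independent trajectories is interruptible and exact for all
irreducible aperiodic chains on~$[N]$, then $m \geq N$.
\end{theorem}

\begin{proof}
Start every trajectory at~$1$.  For $0 < \theta \leq 1$ and $0 < \eps < \theta / 2$,
consider the chain whose only nonzero off-diagonal transition probabilities are
\begin{equation}
\label{chain}
p_{12} = \eps \theta, \qquad
p_{i, i + 1} = \eps \quad (2 \leq i < N), \qquad
p_{i1} = \eps / \theta \quad (2 \leq i \leq N).
\end{equation}
Its holding probabilities are at least $1 - 2 \eps / \theta > 0$, so it is irreducible
and aperiodic.  The factor~$\eps$ cancels from the balance equations, so the stationary
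distribution $\pi(\theta)$ depends only on~$\theta$.  We bound $\pi_N(\theta)$ from
above using the chain, and from below using the algorithm.

A state $i \geq 2$ can be entered only from $i - 1$, so balance at~$i$ gives
$\pi_i p_{i1} \leq \pi_{i - 1} p_{i - 1, i}$.  That is, $\pi_2 \leq \theta^2 \pi_1$ and
$\pi_i \leq \theta \pi_{i - 1}$ for $i \geq 3$.  Hence
\begin{equation}
\label{upper}
\pi_N(\theta) \leq \theta^N.
\end{equation}

The same histories have positive probability for all the chains~\eqref{chain}.  By~(A)
and~\eqref{law}, we may therefore fix one~$k$ such that $P(\tau \leq k) > 0$ for all of
them.  Now fix~$\theta$, and compare the probabilities $L_{\theta, \eps}(\xx)$ and
$L_{1, \eps}(\xx)$ of a possible history~$\xx$ of length~$k$.  In their ratio, each
exit from state~$1$ contributes a factor~$\theta$, each return to state~$1$ a factor
$1 / \theta$, each other jump a factor~$1$, and each holding step a factor that tends
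to~$1$ as $\eps \to 0$.  Along each trajectory exits and returns alternate, beginning
with an exit.  So
$$
\lim_{\eps \to 0} \frac{L_{\theta, \eps}(\xx)}{L_{1, \eps}(\xx)}
= \theta^{d(\xx)} \in [\theta^m, 1],
$$
where $d(\xx)$ is the number of trajectories that are away from~$1$ at time~$k$.  There
are finitely many histories, so for small enough~$\eps$ all of them satisfy
$$
\tfrac12 \theta^m L_{1, \eps}(\xx) \leq L_{\theta, \eps}(\xx) \leq 2 L_{1, \eps}(\xx).
$$
By (B) and~\eqref{law},
\begin{equation}
\label{lower}
\pi_N(\theta)
= \frac{P_{\theta, \eps}(\tau \leq k,\ S = N)}{P_{\theta, \eps}(\tau \leq k)}
\geq \frac{\frac12 \theta^m P_{1, \eps}(\tau \leq k,\ S = N)}{2 P_{1, \eps}(\tau \leq k)}
= \tfrac14 \theta^m \pi_N(1).
\end{equation}

Together, \eqref{upper} and~\eqref{lower} give $\theta^{N - m} \geq \pi_N(1) / 4 > 0$
for every $\theta \in (0, 1]$.  Letting $\theta \to 0$ shows that $m \geq N$.
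\end{proof}

\begin{remark}
\label{R:neg1}
(a)~Exactness can be relaxed.  Suppose that, in place of~(B), we know only that
$P(S = i\,|\,\tau \leq k)$ lies between $\pi_i / C$ and $C \pi_i$ whenever it is
defined, for a constant~$C$ not depending on the chain.  Then the right side
of~\eqref{lower} is divided by~$C^2$, and again $m \geq N$.

(b)~The proof in~\cite{CF} invokes (A) and~(B) only for matrices with positive entries,
and ours can do the same.  For $0 < \delta \leq 1$ and $0 < \eps < \theta / N$, replace
the zero off-diagonal entries in~\eqref{chain} by $\delta \eps \theta$ in row~$1$ and by
$\delta \eps$ in the other rows.  The derivation of~\eqref{lower} applies unchanged to
these chains.  As $\delta \to 0$ their stationary distributions converge
to~$\pi(\theta)$, because any limit point solves the balance equations
of~\eqref{chain}.  So \eqref{lower} holds for~$\pi(\theta)$, as before.
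\end{remark}

\section{Impossibility of interruptible exact sampling (II)}
\label{S:neg2}

Now let an input assign to each trajectory its own transition matrix, subject to these
matrices having a common stationary distribution~$\pi$.  The definitions are otherwise
unchanged.  We use the same chains as Crank and Fill and, like them, extract the terms
of lowest order in the speeds.  A suitable choice of speeds lets us do this in one
step, with no reduction to Theorem~\ref{T:neg1}.

\begin{theorem}[Crank and Fill]
\label{T:neg2}
For no $m \geq 1$ and $N \geq 2$ is there an algorithm that is interruptible and exact
for all $m$-tuples of independent irreducible aperiodic chains on~$[N]$ with a common
stationary distribution.  The same is true if the chains are required to be reversible.
\end{theorem}

\begin{proof}
Suppose there is such an algorithm, and start every trajectory at~$1$.  For
$\theta \in \{1/2, 1\}$ and $0 < \eta < 1/2$, let $\RR_{\theta, \eta}$ have entries
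$$
r_{11} = 1 - \eta \theta, \quad r_{1j} = \frac{\eta \theta}{N - 1}, \quad
r_{i1} = \frac{\eta}{\theta}, \quad r_{ij} = \frac{1 - \eta / \theta}{N - 1}
\qquad (i, j \geq 2).
$$
These entries are positive.  For every~$\eta$, the matrix is reversible with respect to
the distribution that has $\pi_1 = 1 / (1 + \theta^2)$ and is constant on the other
states.  By~(A), we may fix $k \geq 1$ for which the set~$H$ of histories of length~$k$
that start at $(1, \ldots, 1)$ and have $\sum_i \phi_{k,i}(\xx) > 0$ is nonempty.

Give trajectory~$l$ the matrix $\RR_{\theta, \eta_l}$, where
$\eta_l := \eps^{(k + 1)^{l - 1}}$ and $0 < \eps < 1/2$.  For $\xx \in H$, let
$c_l(\xx) \in \{0, \ldots, k\}$ count the exits from and returns to state~$1$ made by
trajectory~$l$, and let $e(\xx) := \sum_l c_l(\xx) (k + 1)^{l - 1}$.  As $\eps \to 0$,
$$
L(\xx) = \eps^{e(\xx)} \theta^{d(\xx)} (b(\xx) + o(1)),
$$
where $d(\xx)$ is the number of odd $c_l(\xx)$, and $b(\xx) > 0$ is a product of factors
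$1 / (N - 1)$, one for each entry of~$\xx$ other than~$1$.  The $c_l(\xx)$ are the digits
of $e(\xx)$ in base $k + 1$, so $e(\xx)$ determines $d(\xx)$.  Let~$e$ be the least value
of $e(\xx)$ on~$H$, and let~$d$ be the corresponding value of $d(\xx)$.  By~\eqref{law},
$$
P(\tau \leq k,\ S = i) = \eps^e \theta^d (a_i + o(1)), \qquad
a_i := \sum_{\xx \in H:\ e(\xx) = e} \phi_{k,i}(\xx)\,b(\xx).
$$
The~$a_i$ do not depend on~$\theta$, and their sum is positive.  Letting $\eps \to 0$
in~(B) gives $1 / (1 + \theta^2) = a_1 / \sum_i a_i$ for both $\theta = 1/2$ and
$\theta = 1$, which is impossible.
\end{proof}

Combining the case $m = 1$ with Theorem~\ref{T:algo} completes the picture for
reversible chains.

\begin{corollary}
For every $N \geq 2$, the least number of trajectories that permits interruptible exact
sampling from all irreducible aperiodic reversible chains on~$[N]$ is two.  In
particular, for $N \geq 3$, Theorem~\ref{T:neg1} becomes false when restricted to
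reversible chains. \qed
\end{corollary}

\end{document}
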